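\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Dk}{D^{\mathbf k}}

\title{Exciting games and optimal boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The most exciting game between $d+1$ players is governed by the solution of $g=\log\det(\frac12\nabla^2g)$ that blows up on the boundary of the simplex. We find the exact boundary regularity of this function. After its logarithmic singularity is removed, $g$ is of class $C^{2,\alpha}$ on the closed simplex, with
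\[\alpha=\tfrac12(\sqrt{10}-3)\]
in every dimension. For $d\ge2$, no larger exponent works near any boundary point. The same regularity holds on all simple polytopes, and it can be improved globally only for parallelotopes. As a consequence, the volatility of the Aldous martingale is Lipschitz up to the boundary, where it describes the games with fewer players. We also show that the winner is revealed at the rate $(1-s)^{1/8+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Aldous \cite{Al} asked which game is the most exciting one to watch. With $d+1$ players, a game is modelled by its vector of winning probabilities. This is a \emph{win-martingale}: a continuous martingale $M$ in the closure of
\[\textstyle\Delta:=\{x\in\R^d:\ x_1,\dots,x_d>0,\ \sum_ix_i<1\}\]
which has $d\langle M\rangle_s=\Sigma_s\,ds$ and sits at a vertex at time $1$. Following \cite{BB}, the most exciting game is the one minimizing $\E\int_0^1-\log\det\Sigma_s\,ds$. Backhoff, Wang and Zhang \cite{BWZ} proved that the unique minimizer is the \emph{Aldous martingale}
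\begin{equation}\label{AM}\tag{AM}
\textstyle dM_s=\sqrt{\frac{2A(M_s)}{1-s}}\,dB_s,\qquad A:=(\nabla^2g)^{-1},
\end{equation}
where $g$ is the convex solution, for $P=\Delta$, of
\begin{equation}\label{MA}\tag{MA}
g=\log\det\left(\tfrac12\nabla^2g\right)\ \text{ in }P,\qquad g=+\infty\ \text{ on }\pa P.
\end{equation}

The end of the game is decided by the behavior of $g$ at the boundary. The first main result of \cite{BWZ}, Theorem 1.1 there, says that $\lambda_{min}(\nabla^2g)$ stays finite at boundary points other than vertices, and that $\nabla g^\top A\nabla g$ is bounded. Its starting point is that $g$ differs from a logarithmic barrier by a bounded function. For $d=1$ we have $g=-2\log(\sin(\pi x)/\pi)$, so this difference is analytic on $[0,1]$. The aim of this paper is to find out how regular it is for $d\ge2$.

We answer this for every bounded open polytope $P=\{\ell_1>0,\dots,\ell_N>0\}\subset\R^d$, with one affine function $\ell_i$ per facet. Equation \eqref{MA} has a unique smooth convex solution $g=g_P$ \cite{CY,GJ}. Put
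\[u:=g+2\sum_{i=1}^N\log\ell_i,\qquad \gamma:=\frac{1+\sqrt{10}}2,\qquad\alpha:=\gamma-2=0.0811\ldots\]
Faces are taken relatively open. We call $P$ \emph{simple} if exactly $d$ facets meet at each vertex, and a \emph{prism over} its facet $F$ if $P=F+(0,1)\xi$ for some vector $\xi$. Our main result is the following.

\begin{thm}\label{thm:main}
If $P$ is not simple, then $u$ is unbounded. If $P$ is simple, then:
\begin{itemize}
\item[(i)] $u\in C^{2,\alpha}(\bar P)$.
\item[(ii)] Let $x^0\in\pa P$ and $\beta\in(\alpha,1)$. Then $u$ is $C^{2,\beta}$ in a neighborhood of $x^0$ in $\bar P$ if and only if $P$ is a prism over every facet whose closure contains $x^0$. In that case $u$ is $C^\infty$ near $x^0$.
\end{itemize}
In particular, $u\in C^{2,\beta}(\bar P)$ only for parallelotopes. For $P=\Delta$ and $d\geq2$, the exponent $\alpha$ is optimal near every boundary point.
\end{thm}

The proof gives the following exact form of \cite[Theorem 1.1]{BWZ}. For a face $E$, let $g_E$ solve \eqref{MA} on $E$, within its affine hull.

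\begin{thm}\label{thm:hess}
Let $P$ be simple. Then $A$ extends to a $C^{2,\alpha}$ function on $\bar P$, and $\sqrt A$ is Lipschitz. On a face $E$, the matrix $A$ equals $(\nabla^2g_E)^{-1}$ on the tangent space of $E$ and vanishes on its orthogonal complement. Moreover,
\begin{itemize}
\item[(i)] $\lim_{x\to x^0}\lambda_{min}(\nabla^2g(x))=\lambda_{min}(\nabla^2g_E(x^0))$ if $x^0\in E$ and $\dim E\ge1$;
\item[(ii)] $\sup_P\nabla g^\top(\nabla^2g)^{-1}\nabla g=2d$.
\end{itemize}
\end{thm}

Thus one equation describes all the games with at most $d+1$ players.

\begin{thm}\label{thm:game}
Let $P=\Delta$. For each $x\in\bar\Delta$, equation \eqref{AM} has a unique strong solution $M^x$ with $M_0^x=x$. It is the Aldous martingale of the face containing $x$. There are $C,c>0$, depending only on $d$, such that
\begin{itemize}
\item[(i)] $\E|M^x_1-M^x_s|\le C(1-s)^{1/8}$, and $\E|M^x_1-M^x_s|=(1-s)^{1/8+o(1)}$ as $s\to1$ unless $x$ is a vertex;
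\item[(ii)] $\E\sup_{s\le1}|M^x_s-M^{x'}_s|^2\le C|x-x'|^c$ for all $x,x'\in\bar\Delta$.
\end{itemize}
\end{thm}

The exponents in Theorems \ref{thm:main} and \ref{thm:game} are linked by
\begin{equation}\label{eq:gamma}
\tfrac12\gamma(\gamma-1)=1+\tfrac18.
\end{equation}
At distance $r$ from a facet $F$, the linearization of \eqref{MA} is close to $\frac12r^2\pa_r^2+L_F-1$, where $L_F$ generates the game on $F$ in logarithmic time. That game settles at exponential rate $\frac18$, whatever the number of players.

\subsection{Connections to the literature}
The closest work is \cite{BWZ}, which extends the two-player result of \cite{BB}. Besides the statements recalled above, it gives two-sided bounds for $\nabla^2g$ near the faces of $\Delta$. Our Lemma \ref{lem:scale} uses its rescaling argument. Games that may end early are studied in \cite{GHPR}.

The function $g$ is a potential of the Cheng--Yau K\"ahler--Einstein metric \cite{CY} on the tube over $P$. On smooth strictly pseudoconvex domains, Lee and Melrose \cite{LM} expanded such potentials in integer powers and logarithms. On convex cones $g$ is a multiple of the canonical barrier of \cite{Fo,Hi}, and $\nabla g^\top A\nabla g\equiv2d$. Our upper bound $2d$ is a standard Bochner argument, in the spirit of \cite{CY,Fo}.

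Monge--Amp\`ere equations on polytopes have been studied under other boundary conditions; see \cite{LS} for the Dirichlet problem and \cite{Ru,HS} for the Guillemin problem. In the latter, smooth compatible data on a simple polytope give a remainder that is smooth up to the boundary \cite{HS}. Theorem \ref{thm:main} shows that \eqref{MA} behaves differently. Tangent vector fields and the Mellin transform are standard tools for degenerate elliptic equations. Here the loss of regularity comes from a branch point of that transform.

\subsection{Structure of the paper}
Section \ref{sec:faces} shows that \eqref{MA} restricts to the faces. In Section \ref{sec:reg} we construct barriers and prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:hess}. Section \ref{sec:opt} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:game} proves Theorem \ref{thm:game}.

\subsection{Notation}
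Unless stated otherwise, $P$ is simple. Its faces are then simple too, and we count $P$ among them.
\begin{itemize}
\item $I(E):=\{i:\ell_i=0\text{ on }E\}$ and $\Pi_E:=\prod_{j\notin I(E)}\ell_j$.
\item $L:=\Tr(A\nabla^2\,\cdot\,)$, so that $Lg=d$. The operator $L_E$ is defined likewise from $g_E$.
\item The \emph{chart} at a vertex $p$ has coordinates $(x_1,\dots,x_d)=(\ell_i)_{i\in I(p)}$ and domain $\{x\in\bar P:\ell_j\ge\delta_0\text{ for }j\notin I(p)\}$. We fix $\delta_0>0$ so small that the interiors of these domains relative to $\bar P$ cover $\bar P$.
\item $D_i:=x_i\pa_i$. We write $f=\cO(\omega)$ if $|\Dk f|\le C_{\mathbf k}\,\omega$ in each chart, for every multi-index $\mathbf k$. The plain symbol $O(\omega)$ bounds $f$ only.
\item $\cA$ is the class of functions $f$ for which every $\Dk f$ is Lipschitz in each chart.
\end{itemize}
The $D_i$ generate the \emph{tangent fields}, that is, the smooth vector fields on $\bar P$ tangent to all facets. Hence $\cO$ and $\cA$ are unchanged by smooth changes of coordinates that preserve the facets.

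\section{Restriction of the equation to the faces}\label{sec:faces}

We use three elementary facts. Affine changes of variables alter solutions of \eqref{MA} by additive constants. Solutions add up on product domains, and $g_{(0,H)}(x)=-2\log(\frac H\pi\sin\frac{\pi x}H)$. Finally, a convex solution on a domain containing $P$ is at most $g_P$, as one sees by dilating it slightly and applying the maximum principle.

In a chart, $h:=g+2\sum_{i\le d}\log x_i+\text{const}$ differs from $u$ by a smooth function and solves
\begin{equation}\label{eq:h}
\log\det\left(\delta_{ij}+\tfrac12(D_iD_j-\delta_{ij}D_i)h\right)=h.
\end{equation}
With $a:=(x_ix_jg_{ij})^{-1}$ we have, in these coordinates,
\begin{equation}\label{eq:a}
A=\Diag(x)\,a\,\Diag(x),\qquad L=\textstyle\sum_{i,j}a^{ij}(D_iD_j-\delta_{ij}D_i).
\end{equation}
Fix $\epsilon_0\in(0,1)$ so small that, for each $x\in P$ in a chart, all $\ell_j$ are uniformly comparable to $\ell_j(x)$ on the \emph{box} $\prod_i((1-\epsilon_0)x_i,(1+\epsilon_0)x_i)$.

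\begin{lemma}\label{lem:scale}
We have $u=\cO(1)$ and $a=\cO(1)$, and $a$ is uniformly positive definite.
\end{lemma}
\begin{proof}
Fix $x\in P$ in a chart, and normalize $g$ so that it solves \eqref{MA} in these coordinates. Then $G(y):=g(x_1(1+y_1),\dots,x_d(1+y_d))+2\sum\log x_i$ solves the same equation. Comparison with the orthant gives $G\ge-2\sum\log(1+y_i)$. Comparison with the box gives $G\le C_0$ on $[-\epsilon_0/2,\epsilon_0/2]^d$, with $C_0$ independent of $x$.

The convex set $\{G+2\sum y_i<C_0+2d\}$ therefore contains this cube and lies in a fixed compact subset of $(-1,\infty)^d$. On it $G$ is uniformly bounded. So $\det\nabla^2G=2^de^G$ is pinched between positive constants and, by convexity, satisfies uniform interior Lipschitz bounds. Caffarelli's interior estimate for H\"older densities \cite{Ca,Fi} and Schauder theory bound all derivatives of $G$ at $0$, uniformly in $x$. The equation then bounds $\nabla^2G(0)=a(x)^{-1}$ from below.
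\end{proof}

\subsection{Coordinates near a facet}
Let $d\ge2$, and let $F$ be the facet on which $\ell_1=0$. For a vertex $p$ of $F$, let $n_p$ point along the edge leaving $\bar F$ at $p$, with $\nabla\ell_1\cdot n_p=1$. We use the Wachspress coordinates of $F$ (see \cite{Wa}),
\[w_p:=\frac{c_p\Pi_p}{\sum_{p'}c_{p'}\Pi_{p'}}\in C^\infty(\bar F),\qquad c_p:=|\det(\nabla\ell_i)_{i\in I(p)}|,\]
where the sum runs over the vertices of $F$. The function $w_p$ vanishes on each closed face not containing $p$. It is also affine on each edge $[p,p']$. Indeed, if $I(p)\setminus I(p')=\{j\}$ and $I(p')\setminus I(p)=\{k\}$, then $c_p/c_{p'}=\ell_j(p')/\ell_k(p)$.

Set $\Theta(r,y):=y+r\sum_pw_p(y)n_p$. Then $\ell_1\circ\Theta=r$, and $\ell_j\circ\Theta=\ell_j(y)(1+r\cdot\text{smooth})$ for $j\neq1$. For small $\delta$, the map $\Theta$ is thus a diffeomorphism from $[0,\delta]\times\bar F$ onto the \emph{collar} $\bar P\cap\{\ell_1\le\delta\}$. We will decrease $\delta$ finitely many times without comment. In a chart of $F$, the fields $r\pa_r$ and $y_j\pa_{y_j}$ differ from $D_1$ and $D_j$ by $r$ times tangent fields.

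Let $\sigma$ be smooth on the collar and $v:=u-\sigma$. Write $\mathbf Dv$ for the derivatives of $v$ of order at most two along $r\pa_r$ and the $y_j\pa_{y_j}$. Equation \eqref{eq:h} reads $\mathcal F(r,y,\mathbf Dv)=0$. By Lemma \ref{lem:scale}, $\mathcal F$ is smooth near the compact closure of the range of its arguments. The linearization of this equation is $L-1$. Since $T_k:=r^k\pa_r^k$ commutes with $\mathbf D$, we get
\begin{equation}\label{eq:diff}
(L-1)T_kv=-r^k\left[(\pa_r^k\mathcal F)(r,y,\mathbf Dv)+\mathcal R_k\right].
\end{equation}
Here $\mathcal R_k$ is a polynomial, with coefficients $\cO(1)$ and no constant term, in the quantities $\pa_r^j\mathbf Dv=r^{-j}\mathbf DT_jv$, $1\le j<k$.

\begin{lemma}\label{lem:max}
Let $f$ and $\Phi>0$ be smooth on $P\cap\{r\le\delta\}$, with $f$ bounded and $\Phi$ uniformly comparable to a constant on each box. Suppose that $0<\omega\le C\Phi$ and
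\[(L-1)\Phi\le-c\,\omega,\qquad(L-1)f=\cO(\omega),\qquad|f|\le C\Phi\ \text{ on }\{r=\delta\},\]
where $c>0$. Then $f=\cO(\Phi)$.
\end{lemma}
\begin{proof}
Choose $C'$ with $g+C'>d$, and let $K$ be large. For $\epsilon>0$, the function $K\Phi\pm f+\epsilon(g+C')$ is a supersolution of $L-1$. It is positive on $\{r=\delta\}$ and tends to $+\infty$ at $\pa P$, so it is nonnegative. Hence $|f|\le K\Phi$. Schauder estimates on the rescaled boxes bound the derivatives.
\end{proof}

If $f\in\cA$, then $\Dk f$ vanishes on $\{x_i=0\}$ whenever $\mathbf k_i\geq1$. The remaining $\Dk f$ restrict to the corresponding derivatives of the restriction of $f$. In particular, locally,
\begin{equation}\label{eq:vanish}
f\in\cA,\quad f=0\text{ on a face }E\quad\Longrightarrow\quad f=\cO(\dist(\cdot,E)).
\end{equation}

\begin{proposition}\label{prop:faces}
The function $u$ and the entries of $a$ belong to $\cA$. On a face $E$, the function $G_E:=g+2\sum_{i\in I(E)}\log\ell_i$ equals $g_E+\mathrm{const}$. Moreover $a=\frac12\mathrm{Id}\oplus a_E$ on $E$, where the first block is indexed by $I(E)$ and $a_E$ is defined from $g_E$.
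\end{proposition}
\begin{proof}
For $d=1$ this is explicit. Otherwise, \eqref{eq:diff} gives $(L-1)T_1u=\cO(r)$. As $r$ is affine, $(L-1)r=-r$, and Lemma \ref{lem:max} yields $\pa_ru=\cO(1)$. This holds at each facet, so all $\pa_i\Dk u$ are bounded. Thus $u,a\in\cA$.

We can now restrict \eqref{eq:h} to $E$. The matrix in it becomes block diagonal, with an identity block indexed by $I(E)$. So $G_E|_E$ is, up to a constant, a convex solution on $E$. It blows up at $\pa E$ because $u$ is bounded, and uniqueness identifies it.
\end{proof}

By \eqref{eq:a} and \eqref{eq:vanish}, the operator $L_0:=\frac12r^2\pa_r^2+L_F$ on the collar satisfies
\begin{equation}\label{eq:model}
f=\cO(\omega)\quad\Longrightarrow\quad(L-L_0)f=\cO(r\omega).
\end{equation}

\begin{lemma}\label{lem:Q}
The function $Q:=\nabla g^\top A\nabla g$ has supremum $2d$.
\end{lemma}
\begin{proof}
In a chart $Q=\sum a^{ij}D_ig\,D_jg$. So $Q$ is bounded, and it tends to $2d$ at the vertices.

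At a given point choose affine coordinates with $g_{ij}=\delta_{ij}$, and sum over repeated indices. Differentiating \eqref{MA} gives $g_{kki}=g_i$ and $g_{kkij}=\delta_{ij}+g_{kli}g_{klj}$. Let $X:=A\nabla g$ and $T_{ik}:=g_{ijk}X^j$. Then $Q_k=2g_k-g_{ijk}X^iX^j$ everywhere, while at the point $\pa_kX^i=\delta_{ik}-T_{ik}$ and $\Tr T=Q$. Therefore
\[LQ=2d-3Q+|T|^2\ge(Q-d)(Q-2d)/d.\]
At a maximum point of $Q-\epsilon g$ we have $LQ\le\epsilon d$. Let $\epsilon\to0$.
\end{proof}

\section{Boundary regularity}\label{sec:reg}

The barrier that produces the exponent is built from $g$ itself, with one term for each face. Let $\rho_m$ be the distance to the union of the faces of dimension less than $m$.

\begin{lemma}\label{lem:barrier}
Let $1\le m\le d$ and $0<b<1$. There is a function $\psi_{m,b}=\cO(\psi_{m,b})$, positive on $P$ and continuous on $\bar P$, such that
\[L\psi_{m,b}\le-\tfrac12mb(1-b)\,\psi_{m,b},\qquad\psi_{m,b}\asymp\sum_{\dim E=m}\Pi_E^b\ge c\rho_m^{mb}.\]
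Moreover $\psi_{1,b}\asymp\rho_1^b$.
\end{lemma}
\begin{proof}
On $\bar P$ we have
\begin{equation}\label{eq:dist}
\dist(\cdot,E)\le C\textstyle\sum_{i\in I(E)}\ell_i,
\end{equation}
since this holds at the vertices and the left side is convex.

Let $\psi_E:=e^{-bG_E/2}=e^{-bu/2}\Pi_E^b$. By Proposition \ref{prop:faces},
\[L\psi_E/\psi_E=-\tfrac b2LG_E+\tfrac{b^2}4\nabla G_E^\top A\nabla G_E\]
is Lipschitz on $\bar P$, and on $E$ it equals the same expression formed with $g_E$. By Lemma \ref{lem:Q} for $E$, it is at most $-\frac12b(1-b)\dim E$ there.

For $i\in I(E)$, let $E_i$ be the face with $I(E_i)=I(E)\setminus\{i\}$. Then $\dim E_i=\dim E+1$ and $\ell_i\psi_E\le C\psi_{E_i}$. Hence \eqref{eq:dist} gives
\[\left(L+\tfrac12mb(1-b)\right)\psi_E\le-\tfrac12b(1-b)(\dim E-m)\psi_E+C\sum_{i\in I(E)}\psi_{E_i}.\]
Take $\psi_{m,b}:=\sum_{\dim E\ge m}K^{\dim E}\psi_E$. For large $K$, each error term $\psi_{E_i}$ is absorbed by the negative term belonging to $E_i$.

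The faces of dimension $m$ dominate this sum up to a constant. In a chart, $\sum_{\dim E=m}\Pi_E^b$ is at least a constant times the $b$-th power of the product of the $m$ largest coordinates. Each of these is at least $c\rho_m$, by \eqref{eq:dist}. Finally, if $E$ is an edge, then $\Pi_E$ vanishes at all vertices, so $\Pi_E\le C\rho_1$.
\end{proof}

We return to the collar of $F$. Until the end of Section \ref{sec:opt}, the functions $\rho_m$ and $\psi_{m,b}$ are those of the polytope $F$, and
\[\rho:=\rho_1,\qquad\psi:=\psi_{1,1/2}\asymp\rho^{1/2},\qquad L_F\psi\le-\tfrac18\psi.\]
We require that $v=u-\sigma$ vanish on $[0,\delta]\times\{p\}$ for each vertex $p$ of $F$. One such choice is $\sigma=\sum_pw_p(y)u(r,p)$. It is smooth because $u$ is explicit on edges, by Proposition \ref{prop:faces}.

\begin{proposition}\label{prop:third}
We have $\pa_r^kv=\cO(\psi)$ for $k=0,1,2$, and
\[T_3v=\cO(r^\gamma\psi),\qquad(L_0-1)T_3v=\cO(r^3\psi).\]
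\end{proposition}
\begin{proof}
By \eqref{eq:vanish}, $v=\cO(\rho)$. This settles $k=0$, and it gives $|T_kv|\le C\psi$ on $\{r=\delta\}$. It also shows that $\mathcal F(r,p,0)=0$ for all $r$ and all vertices $p$ of $F$. Thus $(\pa_r^k\mathcal F)(r,y,\mathbf Dv)$ vanishes for $y=p$, and it is $\cO(\rho)$ by \eqref{eq:vanish}. So \eqref{eq:diff} yields
\[\pa_r^jv=\cO(\psi)\text{ for all }j<k\quad\Longrightarrow\quad(L-1)T_kv=\cO(r^k\psi).\]
For $k=1,2$ and small $r$, \eqref{eq:model} gives
\[(L-1)(r^k\psi)\le\left(\tfrac12k(k-1)-\tfrac98+Cr\right)r^k\psi\le-\tfrac1{16}r^k\psi.\]
Lemma \ref{lem:max} then gives $T_1v=\cO(r\psi)$, and next $T_2v=\cO(r^2\psi)$.

For $k=3$ take $\Phi:=(r^\gamma-r^3)\psi$. By \eqref{eq:gamma}, and since $\gamma+1>3$,
\[(L-1)\Phi\le\psi\left(\tfrac12r^2\pa_r^2-\tfrac98\right)(r^\gamma-r^3)+Cr^{\gamma+1}\psi=\left(-\tfrac{15}8r^3+Cr^{\gamma+1}\right)\psi\le-r^3\psi\]
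for small $r$. Lemma \ref{lem:max} gives $T_3v=\cO(r^\gamma\psi)$. The last claim follows from \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:hess}]
We may assume $d\ge2$. In a chart, $\pa_1-\pa_r$ is a tangent field. The commutator of $\pa_r$ with a tangent field is a smooth combination of $\pa_r$ and tangent fields. So Proposition \ref{prop:third}, applied at each facet, gives
\[\pa_iu=\cO(1),\qquad\pa_i^2u=\cO(1),\qquad\pa_i^3u=\cO(x_i^{\alpha-1}),\qquad i=1,\dots,d.\]
Hence each $\Dk u$ is uniformly $C^{2,\alpha}$ along the lines parallel to the axes.

By Bernstein's theorem (see \cite{Kr}), a function on $\R^d$ whose restrictions to all such lines are bounded in $C^{2,\alpha}$, $0<\alpha<1$, belongs to $C^{2,\alpha}(\R^d)$. We apply it after extending across the coordinate hyperplanes by higher-order reflections and cutting off. Both operations preserve the hypothesis. Thus every $\Dk u$ is $C^{2,\alpha}$ up to the boundary, and so are $a$ and $A$.

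By \eqref{eq:a}, locally $A=XX^\top$, where $X$ is a constant matrix times $\Diag(x)\sqrt a$ and hence Lipschitz. The map $X\mapsto\sqrt{XX^\top}$ is $\sqrt2$-Lipschitz in the Hilbert--Schmidt norm \cite{AY}. So $\sqrt A$ is Lipschitz. Proposition \ref{prop:faces} identifies $A$ on the faces. This gives Theorem \ref{thm:hess}(i), because $\lambda_{min}(\nabla^2g)=1/\lambda_{max}(A)$. Part (ii) is Lemma \ref{lem:Q}.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

We show that the Mellin transform of $T_3v$ is holomorphic in a variable $\nu$ that behaves like $\sqrt{\gamma-s}$. Extra regularity near one point of $F$ would make it even in $\nu$ on every edge of $F$. A computation in two dimensions rules this out.

\subsection{The Mellin transform}
Fix a nonnegative $\chi\in C_c^\infty([0,\delta))$ equal to $1$ near $0$. Put
\[z:=\chi(r)T_3v,\qquad f:=(L_0-1)z,\qquad\hat z(s,y):=\int_0^\delta z(r,y)\,r^{-s-1}dr.\]
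Then $z=\cO(r^\gamma\psi)$ and $f=\cO(r^3\psi)$. For $\operatorname{Re}s<\gamma$,
\begin{equation}\label{eq:mellin}
(L_F+\lambda)\hat z=\hat f,\qquad\lambda:=\tfrac12s(s-1)-1.
\end{equation}
By continuity, the same holds on each edge $E$ of $F$ with $L_E$ in place of $L_F$. (If $d=2$, the only edge is $F$ itself.)

We also have $f\in\cA$ and $f=\cO(\rho)$. Interpolating, $f=\cO(r^{12/5}\rho^{3/5})$. So $\hat f$ is holomorphic and $\cO(\rho^{3/5})$ for $s$ near $\gamma$. We use the parameter $\nu$ given by
\[s=s(\nu):=\tfrac12+\sqrt{\tfrac52-\nu^2},\qquad\lambda=\tfrac18-\tfrac12\nu^2.\]

Parametrize an edge $E$ affinely by $\theta\in(0,\pi)$, so that $L_E=\frac12\sin^2\theta\,\pa_\theta^2$. With $\tau=\log\tan(\theta/2)$ and $\phi=\sqrt{\sin\theta}\,\tilde\phi(\tau)$, the equation $(L_E+\lambda)\phi=0$ becomes
\begin{equation}\label{eq:ode}
\tilde\phi''=\left(\nu^2+\tfrac14\cosh^{-2}\tau\right)\tilde\phi.
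\end{equation}
The potential is integrable. Hence solutions with bounded data at $\pi/2$ satisfy
\begin{equation}\label{eq:growth}
\phi=\cO(\sin^{1/2-\epsilon}\theta),\quad\text{locally uniformly in }\{|\operatorname{Re}\nu|<\epsilon\},
\end{equation}
for each $\epsilon>0$. If $\nu^2<0$, real solutions oscillate at both ends.

Let $J_\nu=\theta^{1/2+\nu}(1+O(\theta))$ be the Frobenius solution at $0$, which is holomorphic in $|\nu|<\frac12$. Set $K_\nu(\theta):=J_\nu(\pi-\theta)$ and $\mathcal W(\nu):=J_\nu K_\nu'-J_\nu'K_\nu$. By \eqref{eq:ode}, $\tilde J_0$ is convex and strictly increasing. It is therefore unbounded at $+\infty$, where $\tilde K_0$ is bounded. Thus $\mathcal W(0)\ne0$.

With $d\mu:=2\sin^{-2}\theta\,d\theta$ and $\hat f=\hat f(s(\nu),\cdot)$, define
\begin{equation}\label{eq:green}
Z_E(\nu,\theta):=\frac1{\mathcal W(\nu)}\left(K_\nu(\theta)\int_0^\theta J_\nu\hat f\,d\mu+J_\nu(\theta)\int_\theta^\pi K_\nu\hat f\,d\mu\right).
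\end{equation}
On a small disc $|\nu|<\eta<\frac1{10}$, this function is holomorphic in $\nu$, is $\cO(\sin^{2/5}\theta)$, and solves $(L_E+\lambda)Z_E=\hat f$.

For $0<\nu<\eta$ we have $Z_E=\hat z(s(\nu),\cdot)$ on $E$. Indeed, both are $O(\sin^{1/2}\theta)$. Their difference is then a multiple of both $J_\nu$ and $K_\nu$, so it vanishes.

\begin{proposition}\label{prop:even}
If $u$ is $C^{2,\beta}$ near a point of $F$, with $\beta>\alpha$, then $Z_E$ is even in $\nu$ for every edge $E$ of $F$.
\end{proposition}
\begin{proof}
\emph{Step I:} We continue $\nu\mapsto\hat z(s(\nu),y)$ from small $\nu>0$ to a holomorphic function $Z(\nu,y)$ on a disc independent of $y\in F$. It will solve \eqref{eq:mellin} and have boundary values $Z_E$ on the edges. For $d=2$ this is done above, so let $d\ge3$.

For an edge $E=(p,p')$ put $\theta_E:=\pi w_{p'}/(w_p+w_{p'})$. Choose a smooth cutoff $\chi_E$ on $\bar F$, equal to $1$ near $\bar E$ and supported in $\{w_p+w_{p'}>0\}$. On its support, $\sin\theta_E$ is a positive smooth multiple of $\Pi_E$, and it vanishes on the other edges. So if $\zeta=(\zeta_E)$ is a function on the edges that vanishes at the vertices, then $\cE\zeta:=\sum_E\chi_E\,\zeta_E(\theta_E)$ extends it to $\bar F$.

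Let $\psi_*:=\psi_{2,3/20}$. Then $L_F\psi_*\le-\frac{51}{400}\psi_*$, and $\frac{51}{400}>\frac18$. We claim that, uniformly for small $|\nu|$,
\[R_\nu:=\hat f-(L_F+\lambda)\cE(Z_E)=\big[\hat f-\cE\hat f\big]+\big[\cE(L_EZ_E)-L_F\cE(Z_E)\big]=O(\psi_*).\]
For the first bracket, note that $f-\cE f$ is $O(r^3)$. It is also Lipschitz and vanishes when $y$ lies on an edge, so it is $O(\rho_2)$. Hence it is $O(r^{21/10}\rho_2^{3/10})=O(r^{21/10}\psi_*)$, and $\frac{21}{10}>\gamma$.

In the second bracket, the contribution of $E$ is a combination of $((\sin\theta\,\pa_\theta)^iZ_E)(\theta_E)$, $i\le2$. The coefficients are Lipschitz and vanish on $E$, by Proposition \ref{prop:faces}. This contribution is therefore $O(\dist(\cdot,E)\,\Pi_E^{2/5})$, which is $O(\psi_*)$ by \eqref{eq:dist}. The claim follows.

Let $Y$ be the diffusion on $F$ with generator $L_F$. It never leaves $F$, since $L_Fg_F$ is constant and $g_F\to\infty$ at $\pa F$. By Lemma \ref{lem:barrier},
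\[\E_y\psi(Y_t)\le e^{-t/8}\psi(y),\qquad\E_y\psi_*(Y_t)\le e^{-51t/400}\psi_*(y).\]
For small $\nu>0$ we have $\lambda<\frac18$ and $\hat z-\cE(Z_E)=O(\psi)$. It\^o's formula then shows that $\hat z(s(\nu),y)$ equals
\[Z(\nu,y):=\cE(Z_E)(y)-\int_0^\infty e^{\lambda t}\,\E_yR_\nu(Y_t)\,dt.\]
The integral is holomorphic and $O(\psi_*)$ on a small disc, where $\operatorname{Re}\lambda$ stays below $\frac{51}{400}$. As $\psi_*$ vanishes on the edges, $Z$ has the required boundary values. Continuity in $y\in F$ passes from $\nu>0$ to the disc by Vitali's theorem. Equation \eqref{eq:mellin}, in the sense of distributions, passes to the disc by the identity theorem.

\medskip\noindent\emph{Step II:} For $y$ in a nonempty open subset of $F$, the function $v(\cdot,y)$ is a quadratic polynomial plus a remainder $\tilde v=O(r^{2+\beta})$. Since $T_3$ kills the polynomial, integration by parts gives
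\begin{equation}\label{eq:parts}
\hat z(s,y)=s(s-1)(s-2)\,\widehat{\chi\tilde v}(s,y)+\text{an entire function of }s.
\end{equation}
The right side is holomorphic near $s=\gamma$, so $Z(\nu,y)$ is even in $\nu$ for these $y$.

For real $\nu$, the difference $Z(\nu,\cdot)-Z(-\nu,\cdot)$ is annihilated by the smooth elliptic operator $L_F+\lambda$ and vanishes on an open set. By unique continuation \cite{Ar} it vanishes on $F$, and hence on the edges.
\end{proof}

\subsection{The obstruction in two dimensions}
We need the signs of two integrals.

\begin{lemma}\label{lem:sign}
Let $\cos^2t\,\phi''+\Lambda\phi=0$ on $[0,\frac\pi2)$, with $\phi(0)=1$ and $\phi'(0)=0$. Then
\begin{align*}
\int_0^{\pi/2}\phi\,(1+2t\tan t)\,dt&<0&&\text{if }\Lambda=4,\\
\int_0^{\pi/2}\phi\,\Big(1-\frac{\pi^2/4-t^2}{2\cos^2t}\Big)\,dt&>0&&\text{if }\Lambda=10.
\end{align*}
\end{lemma}
\begin{proof}
All integrals are over $(0,\frac\pi2)$. By \eqref{eq:growth}, we may integrate by parts to get $\int\phi\,(\zeta''+\Lambda\zeta/\cos^2t)=0$ for smooth $\zeta$ with $\zeta'(0)=\zeta(\frac\pi2)=0$. Taking $\zeta=\cos^{k+2}t$, we see that $m_k:=\int\phi\cos^kt$ satisfies
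\[(k+2)^2m_{k+2}=\big((k+1)(k+2)+\Lambda\big)m_k,\qquad k\ge-1.\]
For $k\ge0$ let $W_k:=\int\cos^kt$ and $\varrho_k:=m_k/W_k$. We have $(k+2)W_{k+2}=(k+1)W_k$, and $\varrho_k\to\phi(0)=1$. Thus
\[\varrho_k=\prod_{j=k,k+2,\dots}\Big(1+\frac\Lambda{(j+1)(j+2)}\Big)^{-1},\]
which is positive and increasing in $k$. For $\Lambda=10$, the choice $\zeta=\pi^2/4-t^2$ shows that the second integral is $\frac9{10}m_0>0$.

Let $\Lambda=4$. From $t/\sin t=\int(1+\cos t\cos\vartheta)^{-1}d\vartheta=\sum_{k\ge0}(-1)^kW_k\cos^kt$ we obtain
\[1+2t\tan t=\frac\pi{\cos t}-1+\sum_{k\ge1}(-1)^k\frac{2W_{k+1}}k\cos^kt,\]
and this series converges uniformly. Now $2W_kW_{k+1}=\frac\pi{k+1}$, $m_{-1}=\frac14\varrho_1$ and $m_0=\frac\pi6\varrho_2$. So the first integral equals
\[-\frac\pi4\varrho_1+\pi\sum_{k\ge3}(-1)^k\frac{\varrho_k}{k(k+1)}.\]
The terms decrease in absolute value, because $\frac{\varrho_{k+1}}{\varrho_k}\le\frac{\varrho_{k+2}}{\varrho_k}=1+\frac4{(k+1)(k+2)}<\frac{k+2}k$. Hence the sum is negative.
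\end{proof}

For an edge $E=(p,p')$ of $F$, let $\Gamma_E$ be the two-dimensional face of $P$ that has $E$ as a side and is not contained in $\bar F$. We have $n_{p'}-n_p=-\kappa(p'-p)$ for some $\kappa\in\R$. Since $w_p$ and $w_{p'}$ are affine on $E$, the pair $(r,(1-\kappa r)\theta)$ is a system of affine coordinates on $\Gamma_E$. In these coordinates, write the solution of \eqref{MA} on $\Gamma_E$ as
\[-2\log\big(r(1-\kappa r)\sin\theta\big)+V(r,\theta).\]
Let $\bar V$ be affine in $\theta$ and equal to $V$ at $\theta=0,\pi$. By Proposition \ref{prop:faces}, $V-u$ is smooth on $[0,\delta]\times[0,\pi]$. We may therefore choose $\sigma$ so that $v=V-\bar V$ there.

\begin{proposition}\label{prop:odd}
With this choice of $\sigma$, if $Z_E$ is even in $\nu$, then $\Gamma_E$ is a parallelogram.
\end{proposition}
\begin{proof}
\emph{Step I: Expansion of $V$.} Put $\tilde\kappa:=\kappa/(1-\kappa r)$. The Hessian determinant of a function $G(r,\theta)$ in the affine coordinates is
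\[(1-\kappa r)^{-2}\big(G_{rr}G_{\theta\theta}-(G_{r\theta}+\tilde\kappa G_\theta)^2\big).\]
So \eqref{MA} becomes $(L_0-1)V=\mathcal N[V]$, where now $L_0=\frac12r^2\pa_r^2+L_E$ and
\begin{align*}
\mathcal N[V]:={}&e^V-1-V-\tilde\kappa^2r^2-\left(\tilde\kappa^2r^2+\tfrac12r^2V_{rr}\right)L_EV\\
&+r^2\left(\tfrac12\sin\theta\,(V_{r\theta}+\tilde\kappa V_\theta)-\tilde\kappa\cos\theta\right)^2.
\end{align*}
By Proposition \ref{prop:faces}, $V(0,\cdot)$ is constant, and the equation shows that the constant is $0$. The same proposition then gives
\[V(r,\theta)=-2\log\frac{\sin(\pi r/H_\theta)}{\pi r/H_\theta}=\frac{\pi^2r^2}{3H_\theta^2}+O(r^4),\qquad\theta\in\{0,\pi\}.\]
Here $H_0$ and $H_\pi$ are the values of $\ell_1$ at the far ends of the two sides of $\Gamma_E$ adjacent to $E$. In particular $\bar V$ is even in $r$.

By Proposition \ref{prop:third} and Taylor's formula, $v=rv_1+r^2v_2+\cO(r^\gamma\sin^{1/2}\theta)$, where $v_1,v_2=\cO(\sin^{1/2}\theta)$. The terms of order $r$ in the equation give $L_Ev_1=v_1$, so $v_1=0$ by the maximum principle. The terms of order $r^2$ give $v_2''=-2\kappa^2$. Hence
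\begin{equation}\label{eq:V2}
V=V_2+\cO(r^\gamma\sin^{1/2}\theta),\qquad V_2:=\bar V+\kappa^2r^2\theta(\pi-\theta).
\end{equation}
The function $V_2=r^2q(\theta)+O(r^4)$ is smooth up to the boundary, and
\[q'=\kappa^2(\pi-2\theta)+c_0,\qquad c_0:=\tfrac\pi3(H_\pi^{-2}-H_0^{-2}).\]

Let $n=3$ if $\kappa\ne0$, and $n=4$ if $\kappa=0$. By \eqref{eq:V2}, $\mathcal N[V]-\mathcal N[V_2]=\cO(r^{n+\alpha}\sin^{1/2}\theta)$. Up to this error, $(L_0-1)v$ equals the smooth function $\mathcal N[V_2]-(L_0-1)\bar V$, which vanishes at $\theta=0,\pi$. Its coefficient of $r^3$ is
\[S_3=-2\kappa^3\sin^2\theta-2\kappa q'\sin\theta\cos\theta=-2\kappa^3\sin^2\theta\,\big(1+(\pi-2\theta)\cot\theta\big)-\kappa c_0\sin2\theta.\]
If $\kappa=0$, then $S_3=0$. The coefficient of $r^4$ is then $\frac12q^2+c_0^2\sin^2\theta$ minus its affine interpolant, namely
\[S_4=c_0^2\left(\sin^2\theta-\tfrac12\theta(\pi-\theta)\right).\]
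Applying $T_3$, we find $f-n(n-1)(n-2)r^nS_n=O(r^{n+\alpha}\sin^{1/2}\theta)$. This difference is also $O(\sin\theta)$. So for some $\epsilon>0$,
\begin{equation}\label{eq:fexp}
f=n(n-1)(n-2)\,r^nS_n+O(r^{n+\epsilon}\sin^{1/2+2\epsilon}\theta).
\end{equation}

\medskip\noindent\emph{Step II: $\kappa=0$ and $H_0=H_\pi$.} Let $\nu\ne0$ be small. By \eqref{eq:green},
\[\phi Z_E'-\phi'Z_E=\int_0^\theta\phi\hat f\,d\mu\]
for $\phi=J_\nu$. Since $Z_E$ is even, this also holds for $\phi=J_{-\nu}$, and thus for every solution of $(L_E+\lambda)\phi=0$. Using $K_{\pm\nu}$ instead, the left side equals $-\int_\theta^\pi\phi\hat f\,d\mu$ for every such $\phi$.

Let $\phi_s$ be the solution with $\phi_s(\frac\pi2)=1$ and $\phi_s'(\frac\pi2)=0$. It is entire in $s$, and we have shown that
\[\int_0^\pi\phi_s\,\hat f(s,\cdot)\,d\mu=0\qquad\text{for $s$ near }\gamma.\]
By \eqref{eq:growth} and \eqref{eq:fexp}, this integral extends meromorphically to a complex neighborhood of $[\gamma,n]$. Its residue at $s=n$ must vanish, which means that $\int_0^\pi\phi_nS_n\,d\mu=0$.

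The function $\phi_n$ is symmetric about $\frac\pi2$, so the term $\sin2\theta$ does not contribute. Substitute $t=\frac\pi2-\theta$, and note that $2\lambda=4$ for $s=3$ and $2\lambda=10$ for $s=4$. The first inequality of Lemma \ref{lem:sign} excludes $\kappa\neq0$. The second then gives $c_0=0$.

\medskip\noindent\emph{Step III: Conclusion.} Now $\Gamma_E$ contains the rectangle $\Gamma_0:=(0,H_0)\times(0,\pi)$, and $v=g_{\Gamma_E}-g_{\Gamma_0}$. Suppose that $\Gamma_E\ne\Gamma_0$. Then $v<0$, by comparison and the strong maximum principle. By \eqref{eq:V2}, $v=O(r^\gamma)$. Moreover
\[(L_0-1)v=\mathcal N[V]-\mathcal N[\bar V]=\mathcal Bv,\]
where $\mathcal B$ is a linear operator of order two in $r\pa_r$ and $\sin\theta\,\pa_\theta$, with coefficients $O(r^2)$.

Fix $s>\gamma$. As $\phi_s$ oscillates, there is $\epsilon'>0$ such that the component $U$ of $\{\phi_s+\epsilon'>0\}$ containing $\frac\pi2$ is relatively compact in $(0,\pi)$. For small $\delta'$ we have, on $(0,\delta')\times U$,
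\[(L_0-1-\mathcal B)\big(r^s(\phi_s+\epsilon')\big)=r^s\big(\lambda\epsilon'+O(r^2)\big)>0.\]
There the operator is elliptic, with a negative zeroth-order coefficient. The subsolution vanishes at $r=0$ and on $\pa U$. So the maximum principle gives $-v(r,\frac\pi2)\ge c_sr^s$ for small $r$, with $c_s>0$.

It follows that the Mellin transform of $-\chi v(\cdot,\frac\pi2)\ge0$ has abscissa of convergence exactly $\gamma$. By Landau's theorem \cite[Chapter II, \S5]{Wi}, the transform of a nonnegative function is singular at its abscissa of convergence. By \eqref{eq:parts} with $\tilde v=v$, the function $\hat z(\cdot,\frac\pi2)$ is then singular at $\gamma$. But $Z_E$ is a holomorphic function of $\nu^2=\frac52-(s-\frac12)^2$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Part (ii) is clear for $d=1$, so let $d\geq2$. Suppose that $u$ is $C^{2,\beta}$ near $x^0\in\bar F$. Then it is $C^{2,\beta}$ near a point of $F$. By Propositions \ref{prop:even} and \ref{prop:odd}, every $\Gamma_E$ is a parallelogram.

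The graph of $F$ is connected, so the edges leaving $\bar F$ are the segments $[p,p+\xi]$ for a single vector $\xi$. Every facet adjacent to $F$ is then parallel to $\xi$. Of the $d$ edges at $p+\xi$, one returns to $p$ and the others are parallel to $F$. Hence $P\subset F+(0,1)\xi$, and equality holds by convexity.

Conversely, let $P$ be a prism over $F$. Then $u$ is the corresponding function for $F$ plus a smooth function of $\ell_1$. If $P$ is also a prism over a facet $F'+(0,1)\xi$, then projecting along $\xi$ shows that $F$ is a prism over $F'$. Induction on $d$ now gives smoothness near $x^0$ under the condition in (ii). The same induction shows that a prism over all of its facets is a parallelotope.

Finally, suppose that $k>d$ facets meet at a vertex, which we place at $0$. For $x\in P$ and $0<t<1$, comparison gives $g(tx)\le g_{tP}(tx)=g(x)-2d\log t$. Hence $u(tx)\le2(k-d)\log t+C\to-\infty$ as $t\to0$.
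\end{proof}

\section{The Aldous martingale on the closed simplex}\label{sec:game}

\begin{proof}[Proof of Theorem \ref{thm:game}]
The time change $Y_t:=M_{1-e^{-t}}$ turns \eqref{AM} into $dY_t=\sqrt{2A(Y_t)}\,dW_t$. By Theorem \ref{thm:hess}, the coefficient has a Lipschitz extension to $\R^d$. This gives strong existence and uniqueness. The same theorem shows that the Aldous martingale of the face containing $x$ is a solution. By \cite[Theorem 1.2]{BWZ}, $Y_\infty=M_1$ is a vertex. Therefore
\begin{equation}\label{eq:end}
\E|Y^i_\infty-Y^i_t|=2\,\E[Y^i_t(1-Y^i_t)].
\end{equation}
The right side is at most $C\,\E\psi_{1,1/2}(Y_t)\le Ce^{-t/8}$, by Lemma \ref{lem:barrier} on that face. This is the upper bound in (i).

For the lower bound we may pass to the face and assume $x\in\Delta$. By Proposition \ref{prop:faces}, $A^{11}=x_1^2(\frac12+O(x_1))$. Given $\epsilon>0$, let
\[\varphi(x_1):=\sqrt{x_1}\,\sin\big(\epsilon\log(\delta/x_1)\big)\quad\text{on }U:=(\delta e^{-\pi/\epsilon},\delta).\]
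Since $x_1^2\varphi''=-(\frac14+\epsilon^2)\varphi$, we have $L\varphi\ge-(\frac18+\epsilon^2)\varphi$ if $\delta$ is small. We also take $\delta<Y_0^1$.

By It\^o's formula, once $Y^1$ is at the midpoint of $U$, it stays in $U$ for a further time $t$ with probability at least $c_\epsilon e^{-(1/8+\epsilon^2)t}$. It reaches the midpoint in finite time with positive probability, because $\mathbb P(Y^1_\infty=0)>0$. So \eqref{eq:end} with $i=1$ is at least $c_\epsilon'e^{-(1/8+\epsilon^2)t}$ for large $t$. This proves (i).

Gronwall's lemma gives $\E|Y^x_t-Y^{x'}_t|^2\le e^{Kt}|x-x'|^2$ for some $K>0$. By Doob's inequality and (i),
\[\E\sup_{s\le1}|M^x_s-M^{x'}_s|^2\le C\left(e^{Kt}|x-x'|^2+e^{-t/8}\right)\qquad\text{for all }t\ge0.\]
Optimizing over $t$ proves (ii).
\end{proof}

\end{document}
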